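\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheoremstyle{plain2}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{.5em}
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{plain2}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheoremstyle{definition2}{\topsep}{\topsep}{}{}{\bfseries}{.}{.5em}
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{definition2}
\newtheorem{example}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Lh}{\mathcal{L}}
\newcommand{\Ph}{\mathcal{P}}
\newcommand{\Qh}{\mathcal{Q}}
\newcommand{\Uh}{\mathcal{U}}
\newcommand{\Xh}{\mathcal{X}}
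\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}

\title{\sc Multipulse phases of cubic Bose--Einstein mixtures in arbitrary bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for the repulsive system
\[
-\Delta U_i+V_i(x)U_i=\mu_iU_i^3-U_i\sum_{j\neq i}\beta_{ij}U_j^2,\qquad i=1,\dots,k,
\]
with $k\geq2$. In every smooth bounded domain of $\R^2$ or $\R^3$ we exhibit an open set of coefficients $\mu_i$, $\beta_{ij}$ for which, whatever the potentials, there are infinitely many positive solutions. The first component forms an almost uniform background. The number of pulses of each of the other components can be prescribed freely, provided that the total is large. Neither the domain nor the equations need have any symmetry, and the coefficients stay fixed while the number of pulses goes to infinity.
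\end{abstract}

\section{Introduction}

This paper is concerned with the number and the shape of the solutions of
\begin{equation}\label{eq:sys}
\left\{
\begin{array}{l}
-\Delta U_i+V_i(x)U_i=\mu_iU_i^3-U_i\sum_{j\neq i}\beta_{ij}U_j^2\quad\text{in }\Omega,\qquad i=1,\dots,k,\smallskip\\
U_i\in H^1_0(\Omega),\quad U_i>0.
\end{array}
\right.
\end{equation}
Here $\Omega\subset\R^N$, $N=2,3$, is a smooth bounded connected open set, $k\geq2$, $V_i\in C^2(\overline\Omega)$, $\mu_i>0$ and $\beta_{ij}=\beta_{ji}>0$. The solutions describe standing waves of a trapped mixture of $k$ Bose--Einstein condensates, in which each species attracts itself and repels the others.

In the radial setting such mixtures have a rich family of excited states. For equal coefficients in $\R^N$, Wei and Weth \cite{ww} ($k=2$) and Terracini and Verzini \cite{tv} ($k\geq3$) constructed radial solutions made of any number of concentric pulses. In \cite{tv}, for large coupling, one can also decide how the pulses are shared among the components. These constructions rest on the ordering of the annuli, and it is natural to ask what survives in a general trap.

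The most basic form of this question is whether \eqref{eq:sys} has infinitely many solutions. For $k=2$ and constant potentials, Dancer, Wei and Weth \cite{dww} proved that the solutions are a priori bounded when $\beta_{12}^2<\mu_1\mu_2$. In the opposite range they found an unbounded sequence of solutions, \emph{provided that the system is invariant under the exchange of the components}; see also \cite{nr}, and \cite{tw} for more components. Bartsch, Dancer and Wang \cite{bdw} treated $\mu_1\neq\mu_2$ by bifurcation, but the nodal properties which keep their branches apart need a radial domain. As far as we know, no example of \eqref{eq:sys} with infinitely many solutions is available in the literature when both kinds of symmetry are missing.

We prove that such examples exist in \emph{every} domain, and that they fill an open set of coefficients. Our assumption is that, for a large number $\gamma$ and some $\beta>0$,
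\begin{equation}\label{eq:H}
\beta\leq\beta_{ij}\leq2\beta,\qquad
\gamma\leq\frac{\beta^2}{\mu_1\mu_i}\leq2\gamma\quad(i\geq2),\qquad
\beta\geq e^\gamma\mu_1 .
\end{equation}
Thus the first species is strongly immiscible with the others, and has a much weaker self--interaction. For any such \emph{fixed} coefficients, any potentials, and any positive integers $m_2,\dots,m_k$ with large sum, we find a solution in which $U_i$ has exactly $m_i$ pulses (see Theorems \ref{teo:main} and \ref{teo:main2}). For $k=2$ this covers equal self--interactions and large repulsion, when one species is much heavier than the other (Example \ref{example}).

The difficulty comes from the scale invariance of the cubic system. Letting the number of pulses diverge amounts to dilating $\Omega$ by a factor $L\to\infty$, and makes no interaction small. After this scaling the first component is close to $1$, and for fixed positions of the pulses its linearized equation is of Helmholtz type. It has about $L^N$ negative eigenvalues and no spectral gap, so that the problem cannot be reduced to the positions in the usual way.

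The instability should be removed by the mobility of the pulses, which can gather where the background is too high. To use this, we couple the energy with an auxiliary displacement $\xi$, in such a way that the problem for the background becomes convex. The strain $\nabla\xi$ is a singular integral of bounded data, and may be as large as $\log L$. We have therefore to truncate it, and the new functional is no longer equivalent to the original one. The main point of the paper is that the modification is nevertheless \emph{exact}: when the positions maximize the reduced energy, a domain variation shows that $\xi\equiv0$, however large $L$ is (Proposition \ref{prop:exact}).

Several ingredients are borrowed. The reduction with estimates independent of the number of spikes, and the maximization over separated configurations, come from Lin, Ni and Wei \cite{lnw} and Ao, Wei and Zeng \cite{awz}; a related max--min scheme is due to Cerami, Passaseo and Solimini \cite{cps}. Our functional is reminiscent of the exact augmented Lagrangians of nonlinear programming \cite{dg}, and Lemma \ref{lem:cubic} is close to an inequality used by John \cite{john} in elasticity.

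Among related results, solutions in which only one component concentrates, at two points, were built by Pellacci, Pistoia, Vaira and Verzini \cite{ppvv}. In $\R^N$, where the peaks can drift apart, infinitely many positive solutions are known for certain nonsymmetric potentials \cite{aw,hlww}; nonradial solutions for large coupling are found in \cite{efpv}. For scalar equations, multiplicity without oddness is a classical problem; see \cite{bl} and the general result announced in \cite{ll}. Those works do not address positive solutions of systems.

\section{Preliminaries and main results}\label{sec:basic}

We shall use the following well known facts \cite{kwong,wein}.

\begin{lemma}\label{lem:Q}
The equation $-\Delta Q+Q=Q^3$ has a unique positive radial solution $Q\in H^1(\R^N)$. It satisfies $Q'(r)<0$ for $r>0$, and $Q$ and its derivatives are $O(e^{-|y|})$. The bounded solutions of $-\Delta\f+\f=3Q^2\f$ are the linear combinations of $\partial_1Q,\dots,\partial_NQ$.
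\end{lemma}

Assume \eqref{eq:H}. For $i,j\geq2$, $i\neq j$, we put
\[
\ep^2=\frac{\mu_1}{\beta},\quad \ep_i^2=\frac{\mu_1}{\beta_{1i}},\quad
\gamma_i=\frac{\beta_{1i}^2}{\mu_1\mu_i},\quad
\omega_{ij}=\frac{\beta_{1i}\beta_{1j}\beta_{ij}}{\mu_1\mu_i\mu_j},\quad
\kappa_i=\gamma_i\ep_i^N\int_{\R^N}Q^2 .
\]
Then $\ep\leq e^{-\gamma/2}$, $\ep/2\leq\ep_i\leq\ep$, $\gamma\leq\gamma_i\leq8\gamma$ and $\omega_{ij}\leq32\gamma^2\ep^2$. Given positive integers $m_2,\dots,m_k$, with sum $m$, we fix a map
\[
\sigma:\{1,\dots,m\}\to\{2,\dots,k\},\qquad\#\sigma^{-1}(i)=m_i,
\]
and we define $L>0$ and $\Omega_L=L\Omega$ by
\begin{equation}\label{eq:L}
|\Omega_L|=\sum_{i=2}^km_i\kappa_i .
\end{equation}
Setting $U_1(x)=L\mu_1^{-1/2}u(Lx)$, $U_i(x)=L\ep_i^{-1}\mu_i^{-1/2}z_i(Lx)$ and $w_i(x)=L^{-2}V_i(x/L)$, system \eqref{eq:sys} becomes the Dirichlet problem in $\Omega_L$ for
\begin{equation}\label{eq:scaled}
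\left\{
\begin{array}{l}
-\Delta u+w_1u=u^3-u\sum_{i\geq2}\gamma_iz_i^2,\smallskip\\
-\ep_i^2\Delta z_i+(u^2+\ep_i^2w_i)z_i=z_i^3-\gamma_i^{-1}z_i\sum_{l\neq1,i}\omega_{il}z_l^2 .
\end{array}
\right.
\end{equation}
We extend the $V_i$'s to $C^2_c(\R^N)$ and take $m$ so large that
\begin{equation}\label{eq:Llarge}
L\geq\ep^{-1},\qquad L\geq\max_i\|V_i\|_{C^2}.
\end{equation}

\paragraph{Conventions.} The number $\gamma$ is always large. The constants $c,C>0$ depend only on $\Omega$ and $k$. The symbol $o(1)$ refers to $\gamma\to\infty$, and $\nn$ denotes any nonnegative quantity which is $O(\gamma^{-n})$ for every $n$. \emph{All the estimates are uniform in $L$ and in the other data.} We set
\[
h=\gamma^{-10},\quad K=h^{-2},\quad\tau=\gamma^{-3}h,\quad\eta=\gamma^{-4},\quad
\Lambda=\gamma^{-1}h^2,\quad R=(\log\gamma)^2 .
\]
All positive powers of $\ep$, $1/L$ and $e^{-R}$ are of type $\nn$. Let $d(x)=\mathrm{dist}(x,\partial\Omega_L)$, so that $\Delta d=O(1/L)$ on $\{d\leq C\}$.

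Let $\Upsilon$ solve $-\Upsilon''=\Upsilon^3$, $\Upsilon(0)=0$, $\Upsilon'(0)=1/\sqrt2$, up to its first maximum point $\ell$. There $\Upsilon(\ell)=1$, and we put $\Upsilon\equiv1$ on $[\ell,\infty)$. The model backgrounds are the $C^{1,1}$ functions
\[
u_a=a\Upsilon(ad),\qquad u_*=u_1 .
\]
We write
\[
D=\{d>\ell+h\},\qquad D'=\{d>\ell+h/2\},
\]
and $\langle f\rangle$ for the mean of $f$ on $D$. Functions on $D$ are extended by zero. Let $\rho$ be a standard even mollifier of radius $\tau$, and $\chi=\rho*1_D$. A \emph{medium} is a pair $\bg=(g,w)$, where $w=(w_1,\dots,w_k)$ is continuous with $|w_i|\leq\ep$, and $g$ is a metric of the form
\[
g=\Id+\rho*M,\qquad M:D\to\{\text{symmetric matrices}\},\quad|M|\leq\eta .
\]
Thus $g=\Id$ outside $D'$ and $h|\nabla g|\leq C/\gamma$. We write $\sqrt g$ for $\sqrt{\det g}$, and
\[
A_g=\sqrt g\,g^{-1},\qquad\Lh=-\dv(A_g\nabla\,\cdot\,)-3u_*^2+K\chi .
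\]

\begin{lemma}\label{lem:barrier}
There is a constant $\Gamma$ such that
\begin{equation}\label{eq:coerc}
\int\left(|\nabla\f|^2-3u_*^2\f^2\right)+\Gamma\int_D\f^2\geq c\|\f\|_{H^1}^2\qquad\text{for }\f\in H^1_0(\Omega_L).
\end{equation}
Moreover there is $\Theta\in C^{1,1}$, $1\leq\Theta\leq C$, such that for every medium $\Lh\Theta\geq c$ in $\Omega_L$ and $\Lh\Theta\geq cK$ in $\{d>\ell-3h\}$.
\end{lemma}

\begin{proof}
The function $\Upsilon'$ solves $-y''=3\Upsilon^2y$ on $(0,\ell)$ and is positive on $[0,\ell)$. Hence the first Dirichlet eigenvalue of $-y''-3\Upsilon^2y$ is positive on $(0,\ell)$, and therefore on $(-2\ell_0,\ell+2\ell_0)$ for some $\ell_0>0$ (extend $\Upsilon$ by zero). We restrict the eigenfunction to $[0,\ell+\ell_0]$, extend it to a positive $C^2$ function which is eventually constant, and compose with $d$. Up to a factor, we obtain $\psi$ with $1\leq\psi\leq C$ and $-\Delta\psi-3u_*^2\psi\geq c$ on $\{d\leq\ell+\ell_0\}$. For a suitable $\Gamma$ we then have $-\Delta\psi-3u_*^2\psi+\Gamma1_D\psi\geq c$ everywhere. Testing with $\f^2/\psi$ bounds the left hand side of \eqref{eq:coerc} from below by $c\int\f^2$, and \eqref{eq:coerc} follows.

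Let $\theta_0\in C^{1,1}(\R)$ be constant on $(-\infty,-3]$ and equal to $7$ on $[4,\infty)$, with $\theta_0''=-1$ on $(-3,3)$ and $\theta_0''=6$ on $(3,4)$. Put $\Theta=\psi\,\theta_0((d-\ell)/h)$. On $\{d<\ell-3h\}$ it is a multiple of $\psi$. Elsewhere
$\Lh\Theta=K\psi(-\theta_0''+\chi\theta_0)+O(K/\gamma)\geq K/2$.
\end{proof}

In particular, comparison with multiples of $\Theta$ gives, for any open set $O\subset\Omega_L$,
\begin{equation}\label{eq:mp}
\Lh y\leq\nn+o(1)|y|\text{ in }O,\quad y\leq\nn\text{ on }\partial O\qquad\implies\qquad y\leq\nn\text{ in }O.
\end{equation}

We call \emph{pulses} of $U_i$ the connected components of $\{U_i>\frac12\max U_i\}$. We can now state our results.

\begin{teo}\label{teo:main}
Let $\Omega\subset\R^N$, $N=2,3$, be a smooth bounded domain and let $k\geq2$. There exists $\bar\gamma=\bar\gamma(\Omega,k)$ with the following property. If \eqref{eq:H} holds with $\gamma\geq\bar\gamma$, and $V_1,\dots,V_k\in C^2(\overline\Omega)$ are arbitrary, then there is $\bar m$ such that, for all positive integers $m_2,\dots,m_k$ with $\sum m_i\geq\bar m$, system \eqref{eq:sys} has a solution in which $U_i$ has exactly $m_i$ pulses, $i=2,\dots,k$. In particular \eqref{eq:sys} has infinitely many solutions, and they are not bounded in $L^\infty$.
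\end{teo}

\begin{teo}\label{teo:main2}
In the variables of \eqref{eq:scaled}, these solutions satisfy
\[
|u-u_*|\leq\gamma^{-20},\qquad
\Big|z_i-\sum_{\sigma(j)=i}Q\Big(\frac{x-x_j}{\ep_i}\Big)\Big|\leq\gamma^{-20}\qquad\text{in }\Omega_L,
\]
for some points $x_j$ with $d(x_j)>\ell-h$, and $|x_j-x_l|>R\ep_i$ whenever $j\neq l$ and $\sigma(j)=\sigma(l)=i$.
\end{teo}

The coefficients satisfying \eqref{eq:H} form a set with nonempty interior: take for instance $\mu_1=1$, $\beta=2e^\gamma$, $\beta_{ij}=3\beta/2$, $\mu_i=2\beta^2/(3\gamma)$.

\begin{example}\label{example}
Consider two species with mass ratio $\vartheta$:
\[
-\Delta U_1+U_1=U_1^3-\beta U_1U_2^2,\qquad-\vartheta\Delta U_2+U_2=U_2^3-\beta U_1^2U_2 .
\]
The pair $(U_1,\sqrt\vartheta\,U_2)$ solves \eqref{eq:sys} with $\mu_1=1$, $\mu_2=\vartheta^{-2}$, $\beta_{12}=\beta/\vartheta$. Hence, for every $\beta\geq\sqrt{\bar\gamma}$ and every fixed $\vartheta\in(0,e^{-\beta^2}]$, there are positive solutions with any large number of pulses.
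\end{example}

\section{Estimates for a frozen background}\label{sec:frozen}

In this section we fix a medium $\bg$, a background $u$ in the convex set
\[
\Uh=\left\{u\in C^{0,1}(\overline{\Omega_L}):\ u=0\text{ on }\partial\Omega_L,\ |u-u_*|\leq\gamma^2h^2,\ |\nabla(u-u_*)|\leq\gamma^2h\right\},
\]
and a configuration $X=(x_1,\dots,x_m)$ in
\[
\Xh=\left\{X:\ d(x_j)\geq\ell-h,\ \ |x_j-x_l|\geq R\ep_i\text{ if }j\neq l\text{ and }\sigma(j)=\sigma(l)=i\right\}.
\]
The set $\Xh$ is compact. It is nonempty, because $m_i(R\ep_i)^N\leq C\gamma^{-1}R^N|\Omega_L|$. Relation \eqref{eq:L} plays no other role in this section, whose results therefore apply also when a point is removed from $X$. For $z=(z_2,\dots,z_k)$ let
\[
I(u,\bg,z)=\int\Big\{\sum_i\gamma_i\Big[\frac{\ep_i^2}2|\nabla z_i|_g^2+\frac{u^2+\ep_i^2w_i}2z_i^2-\frac{z_i^4}4\Big]+\frac14\sum_{i\neq l}\omega_{il}z_i^2z_l^2\Big\}\sqrt g\,dx .
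\]

For a number $a>0$ and a constant metric $g$, the function $Q_{a,g}(y)=aQ(a|y|_g)$ solves $-\Delta_gz+a^2z=z^3$. By scaling and the Pohozaev identity,
\begin{equation}\label{eq:model}
\int_{\R^N}\Big[\frac12|\nabla Q_{a,g}|_g^2+\frac{a^2}2Q_{a,g}^2-\frac14Q_{a,g}^4\Big]\sqrt g=e(a)\int_{\R^N} Q^2,\qquad e(a)=\frac{a^{4-N}}{4-N},
\end{equation}
and $\int aQ_{a,g}^2\sqrt g=a^{3-N}\int Q^2$. It will be important that $e$ is convex and does not depend on $g$.

When $\sigma(j)=i$ we write $y_j=(x-x_j)/\ep_i$ and $B_j=\{|y_j|<R/2\}$. We put $Z_j=y_j\,\varsigma(|y_j|)\in\R^N$, where $\varsigma\geq0$ is a fixed nontrivial smooth function supported in $(0,1)$. Let $\theta$ be a cut--off which equals $1$ on $[0,R/2-1]$ and vanishes beyond $R/2$, and let
\[
z_i^0=\sum_{\sigma(j)=i}\theta(|y_j|)\,Q_{u(x_j),g(x_j)}(y_j).
\]
By evenness, $z^0_i$ belongs to $H_i=\{\f\in H^1_0(\Omega_L):\int\f Z_j\,dx=0\text{ if }\sigma(j)=i\}$.

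Since $u$ vanishes on $\partial\Omega_L$, we need a weight. Let $W$ be a fixed smooth concave function of $d$, which vanishes for $d=0$, has negative second derivative on $[0,\ell/4]$, and equals $1$ for $d\geq\ell/2$. Then $cW\leq u\leq CW$. Distinguishing between $d\leq\ell/4$ and $d\geq\ell/4$, we see that $\Ah_i=-\ep_i^2\Delta_g+u^2+\ep_i^2w_i$ satisfies
\begin{equation}\label{eq:W}
\Ah_iW\geq c(W^3+\ep^2).
\end{equation}
By the Poincar\'e inequality near $\partial\Omega_L$, the quadratic form of $\Ah_i$ is equivalent to
\[
\|\f\|_*^2=\int\left(\ep^2|\nabla\f|^2+W^2\f^2\right).
\]
Hence $\Ah_i-P$ obeys the maximum principle, and still satisfies \eqref{eq:W}, on any open set where $P\leq c_0W^2$, for a small constant $c_0$.

\begin{lemma}\label{lem:linear}
There is $c_1>0$ such that, if $|P-3(z_i^0)^2|\leq c_1W^2$ and $f/W^3$ is bounded, the problem
\[
(\Ah_i-P)\f=f+\frac1{\sqrt g}\sum_{\sigma(j)=i}c_j\cdot Z_j,\qquad\f\in H_i,\quad c_j\in\R^N,
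\]
has a unique solution, and $\sup|\f|/W+\max|c_j|\leq C\sup|f|/W^3$. Moreover the operator induced by $\Ah_i-P$ on $(H_i,\|\cdot\|_*)$ has an inverse of norm at most $C$.
\end{lemma}

\begin{proof}
Fix $r_0$ such that $P\leq c_0W^2$ outside the balls $\{|y_j|<r_0\}$, and let $s$ be the supremum of $|\f|$ on these balls. By \eqref{eq:W}, and by testing with $Z_j$,
\[
\sup|\f|/W+\max|c_j|\leq C\left(s+\sup|f|/W^3\right).
\]
If the a priori estimate were false, there would be a sequence of examples with $\gamma\to\infty$, $c_1\to0$, $s=1$ and $\sup|f|/W^3\to0$. We pass to the limit in the variable $y_j$ of a ball where $s$ is attained. We find a bounded $\f\neq0$ with $(-\Delta+1-3Q^2)\f=c\cdot Z$ and $\int\f Z=0$, where $Z=y\,\varsigma(|y|)$. The matrix $\int Z\otimes\nabla Q$ is a nonzero multiple of the identity. Testing with $\nabla Q$ gives $c=0$, and then $\f=0$ by Lemma \ref{lem:Q}, a contradiction. Existence follows from the Fredholm alternative.

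With respect to the scalar product given by $\Ah_i$, the induced operator is the identity minus a compact symmetric one. If a small $t$ were an eigenvalue, the homogeneous problem with potential $P/(1-t)$ would have a nontrivial solution. After halving $c_1$, this is excluded for $|t|\leq c$.
\end{proof}

\begin{lemma}\label{lem:LS}
There is $c_2>0$ such that the problem
\begin{equation}\label{eq:proj}
\Ah_iz_i-z_i^3+\gamma_i^{-1}z_i\sum_{l\neq1,i}\omega_{il}z_l^2=\frac1{\sqrt g}\sum_{\sigma(j)=i}c_j\cdot Z_j,\qquad z_i\in H_i,
\end{equation}
has a unique solution with $|z-z^0|\leq c_2W$. It depends smoothly on $(u,\bg,X)$, and
\begin{equation}\label{eq:close}
|z-z^0|/W+\ep|\nabla(z-z^0)|+|c_j|\leq Ce^{-R/3}.
\end{equation}
Moreover, with $j$ ranging in $\sigma^{-1}(i)$,
\begin{equation}\label{eq:tails}
0\leq z_i\leq C\sum_je^{-0.95|y_j|}+\ep,\qquad z_i\geq ce^{-1.05|y_j|}\quad\text{for }|y_j|\leq2R .
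\end{equation}
\end{lemma}

\begin{proof}
The function $z^0$ solves \eqref{eq:proj} up to an error $O(e^{-R/3})$, supported where $W=1$. The coupling coefficients are $O(\gamma\ep^2)$, and a product of three functions bounded by $W$ is bounded by $W^3$. Thus Lemma \ref{lem:linear} and the contraction principle give existence, uniqueness and, with elliptic estimates, \eqref{eq:close}. Smoothness, with the uniform norm on $(u,\bg)$, follows from the Implicit Function Theorem.

Outside the balls $\{|y_j|<1\}$ we have $(\Ah_i-P)z_i=0$, with $z_i^2-\ep\leq P\leq z_i^2$. The set $\{z_i<0\}$ does not meet these balls, and there $P\leq o(1)W^2$; hence it is empty. For a large fixed $r_0$ we have $P\leq\min(c_0W^2,1/100)$ outside the balls $\{|y_j|<r_0\}$. There $C\sum_je^{-0.95|y_j|}+\ep W$ is a supersolution. Indeed each exponential is one where $u^2\geq0.99$; elsewhere the sum is $O(e^{-c/\ep})$, and we use \eqref{eq:W}. Finally, $c(e^{-1.05|y_j|}-e^{-4.2R})$ is a subsolution for $30<|y_j|<4R$, and $z_i\geq c$ on all the balls $\{|y_l|\leq30\}$ with $\sigma(l)=i$. This gives the lower bound.
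\end{proof}

From now on $z$ denotes this solution, and we set
\[
S(u,\bg,X)=I(u,\bg,z).
\]
The spaces $H_i$ do not depend on $(u,\bg)$, so the first derivatives of $S$ in $(u,\bg)$ are those of $I$ at fixed $z$. Differentiating the constraints, we obtain $\nabla_{x_j}S=\gamma_i\int z_i\nabla(c_j\cdot Z_j)\,dx$, where $i=\sigma(j)$. By \eqref{eq:close} this is an invertible linear function of $c_j$. Therefore
\begin{equation}\label{eq:mult}
\nabla_{x_j}S=0\quad\implies\quad c_j=0 .
\end{equation}

\begin{lemma}\label{lem:gas}
Let $(\dot u,\dot g,\dot w)$ be a variation with $\dot g$ smooth and supported in $D'$, and let $\dot u_j$, $\dot g_j$ be the means of $\dot u$, $\dot g$ on $B_j$. Then
\begin{enumerate}
\item $\sum_i\gamma_i\int uz_i^2W\sqrt g=\sum_j\kappa_{\sigma(j)}u(x_j)^{3-N}+O(\nn|\Omega_L|)$;
\item $|\partial_\bg S[\dot g,\dot w]|\leq\nn\left(\|\dot g\|_{W^{1,1}}+\|\dot w\|_{L^1}\right)$;
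\item the second derivative $S''$ of $S$ in the direction $(\dot u,\dot g,\dot w)$ satisfies
\[
\Big|S''-\sum_j\kappa_{\sigma(j)}e''(u(x_j))\dot u_j^2\Big|\leq\nn\,\mathcal N^2,\qquad
\mathcal N=\|\dot u\|_{H^1}+\|\dot g\|_{H^1}+\|\dot w\|_{L^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use two kinds of replacement. First, we replace $z$ with $z^0$, freeze $(u,g)$ at $x_j$ in each $B_j$, and drop the terms containing $\omega$, $\ep^2w$ or $\ep^2\dot w$. By \eqref{eq:close}, this changes the coefficients of all the integrands by $O(\nn)$, pointwise. Second, we replace $(\dot u,\dot g)$ with $(\dot u_j,\dot g_j)$ in $B_j$. The balls belonging to one component are disjoint, so that the Poincar\'e inequality bounds the error by $CR\ep\|\nabla(\dot u,\dot g)\|$, both in $L^1$ and in $L^2$. What remains is a sum of integrals with constant coefficients, in each of which the cut--off $\theta$ produces a relative error $O(e^{-R/3})$. This proves 1. It also proves 2, because \eqref{eq:model} does not depend on $g$.

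As for 3, let $\Qh(\dot z)$ be the second derivative of $I$ in the direction $(\dot u,\dot g,\dot w,\dot z)$. It is a quadratic polynomial in $\dot z$, and $S''$ is its critical value on $\prod H_i$. Let
\[
\dot z^0_i=\sum_{\sigma(j)=i}\theta(|y_j|)\,\frac{d}{dt}\Big|_{t=0}Q_{u(x_j)+t\dot u_j,\;g(x_j)+t\dot g_j}(y_j).
\]
Then $\dot z_i^0\in H_i$ by evenness, and $\|\dot z^0\|_*\leq C\mathcal N$. In the problem with constant coefficients, the derivative of $Q_{a,g}$ is a critical point of the corresponding polynomial, and the critical value is the second derivative of \eqref{eq:model}. The above replacements therefore give
\[
\Big|\Qh(\dot z^0)-\sum_j\kappa_{\sigma(j)}e''(u(x_j))\dot u_j^2\Big|\leq\nn\,\mathcal N^2,\qquad
|\Qh'(\dot z^0)[\f]|\leq\nn\,\mathcal N\|\f\|_*
\]
(near $\partial\Omega_L$ we use $|z|\leq\nn W$). By the last statement of Lemma \ref{lem:linear}, the critical value differs from $\Qh(\dot z^0)$ by at most $\nn\,\mathcal N^2$.
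\end{proof}

The next lemma measures the energy of one pulse with an error smaller than the attraction at distance $R$.

\begin{lemma}\label{lem:insert}
Let $\hat X$ be obtained from $X$ by removing $x_j$, and let $i=\sigma(j)$. Let $s\ep_i$, with $R\leq s\leq\infty$, be the distance from $x_j$ to the other points of the same component. Then
\[
S(u,\bg,X)-S(u,\bg,\hat X)=\kappa_i\left[e(u(x_j))-\iota+O(e^{-1.2R})\right],
\]
where $0\leq\iota\leq C$. Moreover $\iota\geq e^{-1.1R}$ if $s=R$, and $\iota\leq e^{-1.2R}$ if $s\geq2R$.
\end{lemma}

\begin{proof}
We compute integrals and norms in the variable $y_j$. Let $z$ and $\hat z$ correspond to $X$ and $\hat X$. Let $q$ be $Q_{u(x_j),g(x_j)}$, cut off at radius $\ep^{-1/2}$, and let $\tilde z$ be obtained by adding $q$ to $\hat z_i$. Since $q\leq Ce^{-0.99|y_j|}$, \eqref{eq:tails} and the separation of the points give
\[
\varpi:=\|\hat z_iq\|_{L^1}+\|\hat z_iq\|_{L^2}+\sqrt\ep\leq C\left(e^{-0.9s}+\sqrt\ep\right).
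\]
Freezing the coefficients in the terms containing $q$, and neglecting the coupling there, costs $O(\sqrt\ep)$. Hence $\tilde z$ solves the equations \eqref{eq:proj} for $X$ up to an error of $L^2$ norm $O(\varpi)$, supported where $W=1$. It also satisfies $\sum_{\sigma(l)=i}|\int\tilde z_iZ_l|\leq C\varpi$. The difference $z-\tilde z$ solves a linear problem with potentials $z_l^2+z_l\tilde z_l+\tilde z_l^2$ and negligible coupling. We correct the constraints by a combination of the $Z_l$'s and apply Lemma \ref{lem:linear}, obtaining $\|z-\tilde z\|_*\leq C\varpi$. Expanding $I$ at $z$, where its differential is given by the multipliers, we find
\[
I(\tilde z)=I(z)+\kappa_i\,O(e^{-R/3}\varpi+\varpi^2).
\]
On the other hand, expanding the fourth power and using the equation for $\hat z$,
\[
I(\tilde z)-I(\hat z)=\kappa_i\left[e(u(x_j))-\iota+O(e^{-R/3}\varpi+\varpi^2+\sqrt\ep)\right],\qquad
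\iota=\frac{\int\hat z_iq^3\sqrt g}{\int Q^2}.
\]
All the errors are $O(e^{-1.2R})$. We have $0\leq\iota\leq C\varpi$, and \eqref{eq:tails} gives $\iota\geq ce^{-1.05R}$ when $s=R$.
\end{proof}

\section{Estimates for any configuration}\label{sec:any}

Let $G(u)=\frac14u^4-u+\frac34$, which vanishes to second order at $u=1$, and put
\[
B(u,\bg)=\int\Big[\frac12|\nabla u|_g^2+\frac12w_1u^2-G(u)\Big]\sqrt g\,dx,\qquad E=B+S .
\]
For $g=\Id$, the functional $B+I-\int u$ is the energy of \eqref{eq:scaled}, up to a constant. By Lemma \ref{lem:gas}, for $\dot g$ supported in $D'$,
\begin{equation}\label{eq:stress}
|\partial_\bg E[\dot g,\dot w]|\leq C\Sigma\left(\|\dot g\|_{L^1}+\tau\|\nabla\dot g\|_{L^1}\right)+C\|\dot w\|_{L^1},
\end{equation}
where
\[
\Sigma=\sup_{D'}\left(|\nabla u|^2+|u-1|^2\right)+\nn\leq C\gamma^4h^2=o(\eta).
\]

With a displacement $\xi\in H^1_0(D;\R^N)$ we associate $\zeta=\rho*\xi$ and the medium $\bg_\xi$ given by
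\[
g=\Id+\rho*M,\qquad M=T(\nabla\xi+\nabla\xi^T),\qquad w_i(x)=L^{-2}V_i\Big(\frac{x+\zeta(x)}L\Big).
\]
Here $T(F)=F/\sqrt{1+|F|^2/\eta^2}$, so that $|T(F)|\leq\min(\eta,|F|)$, $T'(0)=\Id$, $|T'|\leq C$ and $|T''|\leq C/\eta$. From \eqref{eq:stress}, \eqref{eq:Llarge} and the Poincar\'e inequality on $D$, whose constant is $O(L)$, we get
\begin{equation}\label{eq:force}
\left|\partial_\xi E(u,\bg_\xi,X)[\dot\xi]\right|\leq C\Sigma\|\nabla\dot\xi\|_{L^1}.
\end{equation}

We write $v=u-u_*$ and $\bar v=\rho*v$, and we let $\Ph=\{p\in L^2(D):|p|\leq\Lambda\}$. For $X\in\Xh$ and $|\alpha|\leq\Lambda/2$, the \emph{penalized functional} is
\begin{multline*}
\Hh(u,p,\xi,b)=E(u,\bg_\xi,X)-\int_{\Omega_L}u\\
+\int_D\Big[\frac K2(\bar v-p)^2-p\,(\dv\xi+b)+\alpha b-\frac\delta2\left(|\nabla\xi|^2+b^2\right)\Big],
\end{multline*}
defined for $(u,p)\in\Uh\times\Ph$ and $(\xi,b)\in H^1_0(D;\R^N)\times\R$. The scalars $b$ and $\alpha$ take care of the mean of $p$, which is not seen by $\dv\xi$.

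To choose $\delta$ we recall Bogovski\u\i's theorem \cite{bog}: every $f\in L^2(D)$ can be written as $f=\dv\xi+b$, with $\xi\in H^1_0(D;\R^N)$, $b\in\R$ and
\[
\int_D\left(|\nabla\xi|^2+b^2\right)\leq C_\Omega\int_Df^2 .
\]
The constant is invariant under dilations, and $D/L$ converges smoothly to $\Omega$ as $L\to\infty$. Hence $C_\Omega$ depends only on $\Omega$. We fix $\delta=\min\{1/12,\,1/(4C_\Omega\Gamma)\}$.

\begin{lemma}\label{lem:convex}
The functional $\Hh$ is uniformly concave in $(\xi,b)$, and strictly convex in $u$ and in $p$ separately. The function $\Psi(u,p)=\max_{\xi,b}\Hh$ is uniformly convex on $\Uh\times\Ph$ for the norm of $H^1\times L^2$, with modulus independent of $L$.
\end{lemma}

\begin{proof}
Consider a line $(u+t\dot u,\xi+t\dot\xi)$. Along it
\[
\|\dot g\|_{L^2}+\tau\|\nabla\dot g\|_{L^2}+L\|\dot w\|_{L^2}\leq C\|\nabla\dot\xi\|_{L^2},\qquad
\|\ddot g\|_{L^1}+\tau\|\nabla\ddot g\|_{L^1}+L\|\ddot w\|_{L^1}\leq\frac C\eta\|\nabla\dot\xi\|_{L^2}^2 .
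\]
In the Hessian of $B$, the terms mixing $\dot u$ and $\dot g$ have coefficients $O(\sqrt\Sigma)$, and those quadratic in $\dot g$ have coefficients $O(\Sigma)$. Using \eqref{eq:stress}, Lemma \ref{lem:gas} and $e''\geq0$, we obtain
\begin{equation}\label{eq:hess}
\frac{d^2E}{dt^2}\geq\int\left(|\nabla\dot u|^2-3u_*^2\dot u^2\right)-o(1)\left(\|\dot u\|_{H^1}^2+\|\nabla\dot\xi\|_{L^2}^2\right),
\end{equation}
and $|d^2E/dt^2|\leq o(1)\|\nabla\dot\xi\|^2_{L^2}$ if $\dot u=0$. This gives the concavity.

Now take a segment in $\Uh\times\Ph$, with direction $(\dot u,\dot p)$, and choose $(\dot\xi,\dot b)$ by Bogovski\u\i's theorem so that $\dv\dot\xi+\dot b=-4\Gamma\dot p$. In the direction $(\dot u,\dot p,\dot\xi,\dot b)$, the last integral in $\Hh$ has second derivative at least
\[
\int_D\left[K(\rho*\dot u-\dot p)^2+4\Gamma\dot p^2\right]\geq\Gamma\int_D\left(\dot u^2+\dot p^2\right)-3\Gamma\tau^2\|\nabla\dot u\|_{L^2}^2 .
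\]
With \eqref{eq:hess} and \eqref{eq:coerc}, this yields $d^2\Hh/dt^2\geq c(\|\dot u\|_{H^1}^2+\|\dot p\|_{L^2}^2)$. We let the line in $(\xi,b)$ pass through the maximizer corresponding to a given point of the segment. Then $\Psi$ is touched from below, at that point, by a uniformly convex function on the whole segment. This proves the statement on $\Psi$. The case $\dot p=0$ gives the convexity in $u$, and that in $p$ is evident.
\end{proof}

Being convex and lower semicontinuous, $\Psi$ has a unique minimum point $(u,p)$. We denote by $(\xi,b)$ the corresponding maximizer, and we set
\[
\Phi(X,\alpha)=\min_{u,p}\max_{\xi,b}\Hh .
\]
Let $\Pi$ be the projection of $\R$ onto $[-\Lambda,\Lambda]$, and let $r=K(\bar v-p)1_D$. For every $(u,p)\in\Uh\times\Ph$ we have $K\tau|\nabla v|+K|p|\leq2/\gamma$, hence
\begin{equation}\label{eq:local}
\rho*r=K\chi v+O(1/\gamma)\,1_{D'} .
\end{equation}

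\begin{prop}\label{prop:saddle}
For every $(X,\alpha)$, the point $(u,p,\xi,b)$ satisfies, with $\bg=\bg_\xi$,
\begin{gather}
-\dv(A_g\nabla u)=1+\sqrt g\Big(u^3-1-w_1u-u\sum_i\gamma_iz_i^2\Big)-\rho*r,\label{eq:u}\\
p=\Pi\Big(\bar v+\frac{\dv\xi+b}K\Big),\qquad\delta b=\alpha-\langle p\rangle.\label{eq:p}
\end{gather}
Moreover $\|u\|_{C^{1,1/2}}\leq C$.
\end{prop}

\begin{proof}
By uniform concavity, the maximizer depends continuously on $(u,p)$. Hence the directional derivatives of $\Psi$ are those of $\Hh$ at fixed $(\xi,b)$. By convexity, $u$ minimizes $\Hh(\cdot,p,\xi,b)$ and $p$ minimizes $\Hh(u,\cdot,\xi,b)$. The latter fact and $\partial_b\Hh=0$ give \eqref{eq:p}. By strict convexity in $u$, it remains to show that the Euler--Lagrange equation \eqref{eq:u} has a solution in $\Uh$, when $p$ and $\bg$ are fixed.

Since $u_*$ is constant on $D'$, we can write \eqref{eq:u} as $\Lh v=F(u)$, where $F(u)$ is the right hand side of \eqref{eq:u} plus $\Delta u_*-3u_*^2v+K\chi v$. For $u\in\Uh$, \eqref{eq:local} gives $|F(u)|\leq C\gamma$. On $\{d\leq\ell-3h\}$ we have the better bound
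\[
|F(u)|\leq|u^3-u_*^3-3u_*^2v|+\nn\leq h^2 .
\]
Let $\tilde v\in H^1_0$ solve $\Lh\tilde v=F(u)$. Comparison with $\Theta$ gives $|\tilde v|\leq C\gamma h^2$, and hence $|\dv(A_g\nabla\tilde v)|\leq C\gamma$. Elliptic estimates on balls of radius $h$ give $|\nabla\tilde v|\leq C\gamma h$ and $[\nabla\tilde v]_{1/2}\leq C\gamma h^{1/2}$. Thus $u\mapsto u_*+\tilde v$ maps $\Uh$, which is compact for the uniform norm, continuously into itself. We conclude by Schauder's theorem.
\end{proof}

\begin{lemma}\label{lem:balance}
For every $(X,\alpha)$ we have
\begin{equation}\label{eq:balance}
\langle r\rangle=\langle\sqrt g\,(u^3-1)\rangle+1-\frac1{|\Omega_L|}\sum_j\kappa_{\sigma(j)}u(x_j)^{3-N}+O(\nn),
\qquad|\langle\bar v\rangle|\leq2\Lambda .
\end{equation}
Let $a=\max u$. Then $u\leq u_a+\nn$. Moreover, for every $i\geq2$ there is a point $x^*$ such that
\[
d(x^*)\geq\ell-h,\qquad u(x^*)\geq a-\sqrt\ep,\qquad|x^*-x_j|\geq2R\ep_i\quad\text{whenever }\sigma(j)=i .
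\]
\end{lemma}

\begin{proof}
We test \eqref{eq:u} with $W$. Since $|\Omega_L\setminus D|\leq CL^{N-1}$, Lemma \ref{lem:gas} gives the identity in \eqref{eq:balance}. By \eqref{eq:L} its right hand side is $O(\gamma^2h^2)$, and the bound on $\langle\bar v\rangle=\langle p\rangle+\langle r\rangle/K$ follows. In particular $-2\Lambda\leq a-1\leq\gamma^2h^2$, so that $\ell/a=\ell+o(h)$.

In $\{d<\ell/a\}$ we have $-\Delta u\leq u^3+\nn$ and $-\Delta u_a=u_a^3+O(\nn)$, while $u\leq u_a$ on the boundary. By \eqref{eq:mp}, $u\leq u_a+\nn$ there, and hence everywhere. It follows that a maximum point $x_0$ of $u$ satisfies $d(x_0)\geq\ell-h/2$.

Let $O$ be the ball of center $x_0$ and radius $s=\sqrt\ep$. As $|\nabla u|\leq1$, every point of $O$ has the first two properties required of $x^*$. In $O$ we have $K\chi v\geq-C/\gamma$, so that by \eqref{eq:u} and \eqref{eq:local}
\[
-\dv(A_g\nabla u)\leq2-\tfrac12\gamma z_i^2 .
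\]
Suppose that no point of $O$ has the third property. Then the concentric ball $O'$ of radius $s/2$ contains at least $c(s/R\ep)^N$ of the balls $B_j$ with $\sigma(j)=i$, and $\int_{O'}z_i^2\geq cR^{-N}s^N$. The Green function $\mathcal G$ of $-\dv(A_g\nabla\,\cdot\,)$ in $O$, with pole $x_0$, satisfies $\int_O\mathcal G\leq Cs^2$ and $\mathcal G\geq cs^{2-N}$ in $O'$ (see \cite{lsw}). Hence
\[
u(x_0)\leq a+Cs^2-c\gamma R^{-N}s^2<a,
\]
a contradiction.
\end{proof}

We shall need to compare the values of $\Phi$ at two points $(X,\alpha)$ and $(X',\alpha')$. Let $(u',p')$ be the minimizer for $(X',\alpha')$. Let $(\xi',b')$ maximize $\Hh(u',p',\cdot,\cdot)$ for the parameters $(X,\alpha)$, and let $\bg'=\bg_{\xi'}$. Using $(\xi',b')$ as a competitor for $(X',\alpha')$, and then Lemma \ref{lem:convex}, we get
\begin{multline}\label{eq:compare}
\Phi(X',\alpha')-\Phi(X,\alpha)\geq c\|u'-u\|_{H^1}^2+c\|p'-p\|_{L^2}^2\\
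+S(u',\bg',X')-S(u',\bg',X)+(\alpha'-\alpha)\,b'|D| .
\end{multline}
Since $|b'|\leq2\Lambda/\delta$, this shows in particular that $\Phi$ is continuous.

\section{Estimates for a maximal configuration}\label{sec:max}

From now on $(X,\alpha)$ is a \emph{maximum point} of $\Phi$ on $\Xh\times[-\Lambda/2,\Lambda/2]$. We denote by $(u,p,\xi,b)$ the corresponding point of Proposition \ref{prop:saddle}, and we write $\max u=a=1+\lambda$. We show that none of the constraints on $(X,\alpha)$ is active.

\begin{lemma}\label{lem:reloc}
For every $j$ we have $u(x_j)\geq a-\nn$. Moreover $|x_j-x_l|>R\ep_i$ if $l\neq j$ and $\sigma(l)=\sigma(j)=i$.
\end{lemma}

\begin{proof}
Let $X'\in\Xh$ be obtained by moving $x_j$ to the point $x^*$ of Lemma \ref{lem:balance}, and let $\alpha'=\alpha$. We apply Lemma \ref{lem:insert} to $X$ and to $X'$. Then \eqref{eq:compare} gives
\[
0\geq c\|u'-u\|_{H^1}^2+\kappa_i\left[e(u'(x^*))-e(u'(x_j))+\iota-Ce^{-1.2R}\right],
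\]
where $\iota$ refers to $x_j$. A first consequence is $\|u'-u\|_{L^2}^2\leq C\gamma\ep^N$. Since $u'-u$ is Lipschitz, $|u'-u|\leq C(\gamma\ep^N)^{1/(N+2)}\leq\ep^{1/3}$. Going back to the inequality we find
\[
e(a)-e(u(x_j))+\iota\leq Ce^{-1.2R}.
\]
Both $e(a)-e(u(x_j))$ and $\iota$ are nonnegative. This proves the first claim, and also the second, since a contact would give $\iota\geq e^{-1.1R}$.
\end{proof}

\begin{lemma}\label{lem:flat}
We have $|u-u_a|\leq\nn$ and $|\lambda|\leq3\Lambda$. Moreover $d(x_j)>\ell-h$ for every $j$, and $\Sigma\leq C\Lambda^2$.
\end{lemma}

\begin{proof}
Let $a'=1+\min(\lambda,h^2/2)$ and $y=u_{a'}-u$. By Lemma \ref{lem:reloc}, $y\leq\nn$ on the closed balls $\overline{B_j}$. In their complement $O$ we have $|z|\leq\nn$. Thus in $O\cap\{d<\ell/a'\}$ both $u$ and $u_{a'}$ solve $-\Delta u=u^3+O(\nn)$, and $\Lh y\leq\nn+o(1)|y|$. In $O\cap\{d>\ell/a'\}$ the function $u_{a'}$ is constant, and \eqref{eq:u} and \eqref{eq:local} give
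\[
\Lh y=-1+K\chi(a'-1)+o(1)<0 .
\]
By \eqref{eq:mp}, $u\geq u_{a'}-\nn$. Then \eqref{eq:balance} forces $a'-1\leq2\Lambda+\nn<h^2/2$, that is $a'=a$. With Lemma \ref{lem:balance}, this gives the first two claims.

Next, $u_a(x_j)\geq a-\nn$ implies $d(x_j)\geq\ell/a-\nn>\ell-h$. Finally $u_a=a$ on $\{d>\ell+h/4\}$, and interpolation with the $C^{1,1/2}$ bound gives $|\nabla u|\leq\nn$ on $D'$.
\end{proof}

Let now $(X',\alpha')\to(X,\alpha)$ in \eqref{eq:compare}. The left hand side is nonpositive, so $(u',p')\to(u,p)$, and then $(\xi',b')\to(\xi,b)$. We have just seen that $X$ is an interior point of $\Xh$. Dividing by the increment, we obtain
\begin{equation}\label{eq:first}
\nabla_XS(u,\bg_\xi,X)=0,\qquad(\alpha'-\alpha)\,b\leq0\quad\text{for all }|\alpha'|\leq\Lambda/2 .
\end{equation}
By \eqref{eq:mult}, all the multipliers $c_j$ vanish.

\begin{lemma}\label{lem:b}
We have $b=0$ and $\lambda=o(\Lambda)$. In particular $|\bar v|\leq\Lambda$ in $D$.
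\end{lemma}

\begin{proof}
Put $p_0=\Pi(\lambda+b/K)$ and $\nu=K(\lambda-p_0)+b$. Then $\nu p_0\geq0$, and $\nu=0$ if $|p_0|<\Lambda$. Since $\bar v=\lambda+O(\nn)$ in $D$ and $\Pi$ is monotone, \eqref{eq:p} gives
\[
\int_Dp\dv\xi=\int_D(p-p_0)\dv\xi\geq-\nn\|\nabla\xi\|_{L^1}.
\]
Hence $\partial_\xi\Hh[\xi]=0$, together with \eqref{eq:force}, yields $\langle|\nabla\xi|^2\rangle\leq C\Lambda^2\langle|\nabla\xi|\rangle$. It follows that $\langle|\nabla\xi|\rangle\leq C\Lambda^2$, and by \eqref{eq:p} that $K|\langle p\rangle-p_0|\leq C\Lambda^2$. Therefore $\langle r\rangle=K(\lambda-p_0)+o(\Lambda)$. On the other hand, \eqref{eq:balance} gives
\[
\langle r\rangle=3\lambda-(3-N)\lambda+o(\Lambda)=N\lambda+o(\Lambda).
\]
We deduce $\lambda=p_0+o(\Lambda)$ and $b=\nu-Np_0+o(\Lambda)$, so that
\[
\alpha=\langle p\rangle+\delta b=(1-N\delta)p_0+\delta\nu+o(\Lambda).
\]
As $N\delta\leq1/4$ and $\nu p_0\geq0$, this forces $|p_0|<\Lambda$. Hence $\nu=0$ and
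\[
b=-\frac{N\alpha}{1-N\delta}+o(\Lambda).
\]
If $|\alpha|=\Lambda/2$ then $\alpha b<0$, against \eqref{eq:first} with $\alpha'=0$. So $|\alpha|<\Lambda/2$, and \eqref{eq:first} gives $b=0$. Then $\alpha$, $p_0$ and $\lambda$ are all $o(\Lambda)$.
\end{proof}

\section{Proof of the main results}

It remains to remove the displacement. We have no uniform pointwise bound on $\nabla\xi$, and the following lemma serves as a substitute.

\begin{lemma}\label{lem:cubic}
Let $\xi\in H^1_0(D;\R^N)$ solve $\Delta\xi=\dv F$ in $D$, with $|F|\leq t$. Then $\xi\in W^{1,4}_0$ and
\[
\int_D|\nabla\xi|^3\leq Ct\int_D|\nabla\xi|^2 .
\]
\end{lemma}

\begin{proof}
We extend $\xi$ by zero and write $[f]_O$ for the mean of $f$ on a ball $O$. The standard $W^{1,4}$ estimates (interior, at the boundary, and global for large balls) give
\[
[|\nabla\xi|^4]_O\leq C[|\nabla\xi|^2]_{2O}^2+Ct^4\qquad\text{for every ball }O\subset\R^N.
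\]
This inequality is invariant under dilations, so that $C$ depends only on $\Omega$. Almost every point of $\{|\nabla\xi|>t\}$ is the center of a largest ball $O$ with $[|\nabla\xi|^2]_O=t^2$. For this ball $[|\nabla\xi|^2]_{10O}\leq t^2$, and hence $[|\nabla\xi|^4]_{5O}\leq Ct^4$. By Vitali's lemma there are disjoint balls $O_n$ of this kind such that the $5O_n$ cover almost all of $\{|\nabla\xi|>t\}$. Thus
\[
\int_{\{|\nabla\xi|>t\}}|\nabla\xi|^4\leq Ct^4\sum_n|O_n|\leq Ct^2\int|\nabla\xi|^2 .
\]
The same bound is trivial on $\{|\nabla\xi|\leq t\}$, and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{prop:exact}
At a maximum point of $\Phi$ we have $\xi=0$ and $r=0$.
\end{prop}

\begin{proof}
Let $\mathcal D=\int_D|\nabla\xi|^2$. By Lemma \ref{lem:b} and \eqref{eq:p}, $p=\Pi(\bar v+K^{-1}\dv\xi)$, while $\bar v=\Pi(\bar v)$. Therefore
\begin{equation}\label{eq:sign}
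(\bar v-p)\dv\xi\leq0,\qquad|r|\leq|\dv\xi| .
\end{equation}
By \eqref{eq:force} and the Hahn--Banach theorem, the equation $\partial_\xi\Hh=0$ has the form $\Delta\xi=\dv F$ with $|F|\leq C\Lambda$. Lemma \ref{lem:cubic} gives
\begin{equation}\label{eq:cubic}
\int_D|\nabla\xi|^3\leq C\Lambda\,\mathcal D .
\end{equation}
We now perform three variations.

\emph{Domain variation of the fields.} The functional $B+I$ is invariant when $u$, $z$, $w$ and $g$ are all pulled back by the flow of $\zeta=\rho*\xi\in C^\infty_c(D')$. Since the $c_j$'s vanish, $z$ is a free critical point of $I$. Hence $\partial_uE[\zeta\cdot\nabla u]+\partial_\bg E[\dot\bg_0]=0$, where
\[
\dot g_0=\zeta\cdot\nabla g+\nabla\zeta^Tg+g\nabla\zeta,\qquad
\dot w_0=L^{-3}\nabla V\cdot\left(\zeta+(\zeta\cdot\nabla)\zeta\right),
\]
and $\nabla V$ is evaluated at $(x+\zeta)/L$. Equation \eqref{eq:u} says that $\partial_uE[\f]=\int\f-\int_Dr\,\rho*\f$. As $\nabla u=\nabla v$ on $D'$, and $\int\zeta\cdot\nabla v=-\int_D\bar v\dv\xi$, we obtain
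\begin{equation}\label{eq:v0}
\partial_\bg E[\dot\bg_0]=\int_D\bar v\dv\xi+\int_Dr\,\rho*(\zeta\cdot\nabla v).
\end{equation}

\emph{Variation of the size of $\xi$.} The equation $\partial_\xi\Hh[\xi]=0$ reads
\begin{equation}\label{eq:v1}
\partial_\bg E[\dot\bg_1]=\int_Dp\dv\xi+\delta\,\mathcal D,
\end{equation}
where, by the properties of $T$,
\[
\dot g_1=\nabla\zeta+\nabla\zeta^T+\rho*O(|\nabla\xi|^2/\eta),\qquad\dot w_1=L^{-3}\nabla V\cdot\zeta .
\]

\emph{Domain variation of $\xi$.} Let $\phi(s,t)=\min_{|q|\leq\Lambda}[\frac K2(s-q)^2-qt]$. This is a $C^1$ function. At $(\bar v,\dv\xi)$ we have $\phi_s=r$, $\phi_t=-p$ and, since $|\bar v|\leq\Lambda$, also $|\phi|\leq\Lambda|\dv\xi|$. Recall that $p$ minimizes $\Hh(u,\cdot,\xi,0)$ and $\xi$ maximizes $\Hh(u,p,\cdot,0)$. It follows that $\xi$ maximizes $\min_p\Hh(u,p,\cdot,0)$, which up to a constant is
\[
E(u,\bg_\xi,X)+\int_D\Big[\phi(\bar v,\dv\xi)-\frac\delta2|\nabla\xi|^2\Big].
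\]
We compare $\xi$ with $\xi_t=\xi\circ(\mathrm{id}+tY)$, where $Y\in C_c^\infty(D;\R^N)$. In every integral containing $\nabla\xi_t$ we take $x+tY(x)$ as the new variable, and then we differentiate at $t=0$. The result is
\[
\partial_\bg E[\dot\bg_2]=\int_Dr\,Y\cdot\nabla\bar v+O\Big(\int_D(\Lambda+|\nabla\xi|)\,|\nabla\xi|\,|\nabla Y|\Big),
\]
with
\[
\dot g_2(x)=\int\nabla\rho(x-y)\cdot Y(y)\,M(y)\,dy+\rho*O(|\nabla\xi||\nabla Y|),\qquad
\dot w_2=L^{-3}\nabla V\cdot\rho*\big((Y\cdot\nabla)\xi\big).
\]
All the terms are linear in $Y$ and continuous in $W^{1,3}_0$. We may therefore take $Y=\xi$, and \eqref{eq:cubic} gives
\begin{equation}\label{eq:v2}
\partial_\bg E[\dot\bg_2]=\int_Dr\,\xi\cdot\nabla\bar v+O(\Lambda\mathcal D).
\end{equation}

\emph{Conclusion.} We subtract \eqref{eq:v1} and \eqref{eq:v2} from \eqref{eq:v0}. Let $\dot\bg=\dot\bg_0-\dot\bg_1-\dot\bg_2$. The terms of first order in $\xi$ cancel, and
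\begin{align*}
\dot g(x)&=\int\nabla\rho(x-y)\cdot\big(\zeta(x)-\xi(y)\big)M(y)\,dy+\nabla\zeta^T(\rho*M)+(\rho*M)\nabla\zeta+\rho*O(|\nabla\xi|^2/\eta),\\
\dot w&=L^{-3}\nabla V\cdot\big[(\zeta\cdot\nabla)\zeta-\rho*((\xi\cdot\nabla)\xi)\big].
\end{align*}
The field $\xi$ itself may be very large, but in $\dot g$ it enters only through differences, and
\begin{equation}\label{eq:diff}
\|\zeta(\cdot+s)-\xi\|_{L^2}\leq2\tau\sqrt{\mathcal D}\qquad\text{for }|s|\leq\tau .
\end{equation}
Since $|M|\leq2|\nabla\xi|$, we infer
\[
\|\dot g\|_{L^1}+\tau\|\nabla\dot g\|_{L^1}\leq C\mathcal D/\eta,\qquad\|\dot w\|_{L^1}\leq C\mathcal D/L .
\]
By \eqref{eq:stress}, $\partial_\bg E[\dot\bg]=o(1)\mathcal D$. Moreover, \eqref{eq:diff} and \eqref{eq:sign} give
\[
\Big|\int_Dr\,\big[\rho*(\zeta\cdot\nabla v)-\xi\cdot\nabla\bar v\big]\Big|\leq C\tau\|\nabla v\|_{L^\infty}\mathcal D=o(1)\mathcal D .
\]
We are left with
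\[
\delta\,\mathcal D=\int_D(\bar v-p)\dv\xi+o(1)\mathcal D\leq o(1)\mathcal D .
\]
Since $\delta$ does not depend on $\gamma$, we conclude that $\mathcal D=0$. Thus $\xi=0$, and $r=0$ by \eqref{eq:sign}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Let $\bar\gamma$ be so large that all the previous estimates hold. Given the coefficients and the potentials, let $\bar m$ be so large that \eqref{eq:L} implies \eqref{eq:Llarge}. We take a maximum point of $\Phi$ and the corresponding $(u,z)$. By Proposition \ref{prop:exact} we have $g=\Id$, $w_i=L^{-2}V_i(\cdot/L)$ and $r=0$. By \eqref{eq:first} and \eqref{eq:mult} we have $c_j=0$ for every $j$. Hence \eqref{eq:u} and \eqref{eq:proj} reduce to \eqref{eq:scaled}.

We know that $u\geq cW>0$. Each $z_i$ is nonnegative and nontrivial, hence positive by the strong maximum principle. By \eqref{eq:close} and $Q'<0$, the set $\{z_i>\frac12\max z_i\}$ is contained in the disjoint balls $B_j$, $\sigma(j)=i$, and meets each of them in a nonempty star--shaped set. It has therefore exactly $m_i$ components. Finally, $\max U_1=aL\mu_1^{-1/2}\to\infty$ as $m\to\infty$.
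\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main2}]
By Lemmas \ref{lem:reloc}, \ref{lem:flat} and \ref{lem:b}, the points $x_j$ are placed as stated, and both $u-u_*$ and $u(x_j)-1$ are $o(\Lambda)$, where $\Lambda=\gamma^{-21}$. Since $g=\Id$, the estimate for $z_i$ follows from \eqref{eq:close}.
\end{proof}

\begin{rem}
Some lower bound on $\gamma$ is necessary, because of the a priori bounds of \cite{dww}. On the other hand, \eqref{eq:H} is far from covering the whole range $\beta_{12}^2>\mu_1\mu_2$, and we do not know whether there are infinitely many solutions throughout that range. In the proof, the size of $\gamma$ makes the pulses dilute, so that they carry almost no stress. The last condition in \eqref{eq:H} makes the background almost constant on the scale of one pulse. In particular the first species is not expelled from the pulses, unlike in the segregated states of \cite{tv}.
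\end{rem}

\begin{thebibliography}{99}

\bibitem{aw} W. Ao, J. Wei, Infinitely many positive solutions for nonlinear equations with non-symmetric potentials, \emph{Calc. Var. Partial Differential Equations} 51 (2014).

\bibitem{awz} W. Ao, J. Wei, J. Zeng, An optimal bound on the number of interior spike solutions for the Lin--Ni--Takagi problem, \emph{J. Funct. Anal.} 265 (2013).

\bibitem{bl} A. Bahri, P.-L. Lions, Morse index of some min-max critical points. I, \emph{Comm. Pure Appl. Math.} 41 (1988).

\bibitem{bdw} T. Bartsch, E.N. Dancer, Z.-Q. Wang, A Liouville theorem, a-priori bounds, and bifurcating branches of positive solutions for a nonlinear elliptic system, \emph{Calc. Var. Partial Differential Equations} 37 (2010).

\bibitem{bog} M.E. Bogovski\u\i, Solution of the first boundary value problem for an equation of continuity of an incompressible medium, \emph{Dokl. Akad. Nauk SSSR} 248 (1979).

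\bibitem{cps} G. Cerami, D. Passaseo, S. Solimini, Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients, \emph{Comm. Pure Appl. Math.} 66 (2013).

\bibitem{dww} E.N. Dancer, J. Wei, T. Weth, A priori bounds versus multiple existence of positive solutions for a nonlinear Schr\"odinger system, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010).

\bibitem{dg} G. Di Pillo, L. Grippo, A new class of augmented Lagrangians in nonlinear programming, \emph{SIAM J. Control Optim.} 17 (1979).

\bibitem{efpv} P. Esposito, P. Figueroa, A. Pistoia, G. Vaira, Entire solutions to a strongly competitive nonlinear Schr\"odinger system, arXiv:2602.13753.

\bibitem{hlww} R. He, X. Liu, Q. Wang, Y. Wu, Infinitely many nonradial positive solutions for two-coupled nonlinear Schr\"odinger equations in $\R^N$ without symmetry, arXiv:2611.07359.

\bibitem{john} F. John, Uniqueness of non-linear elastic equilibrium for prescribed boundary displacements and sufficiently small strains, \emph{Comm. Pure Appl. Math.} 25 (1972).

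\bibitem{kwong} M.K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, \emph{Arch. Rational Mech. Anal.} 105 (1989).

\bibitem{ll} C. Li, S. Li, A proof for the conjecture on superlinear problems with Ambrosetti--Rabinowitz condition, arXiv:2601.14825.

\bibitem{lnw} F.-H. Lin, W.-M. Ni, J. Wei, On the number of interior peak solutions for a singularly perturbed Neumann problem, \emph{Comm. Pure Appl. Math.} 60 (2007).

\bibitem{lsw} W. Littman, G. Stampacchia, H.F. Weinberger, Regular points for elliptic equations with discontinuous coefficients, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963).

\bibitem{nr} B. Noris, M. Ramos, Existence and bounds of positive solutions for a nonlinear Schr\"odinger system, \emph{Proc. Amer. Math. Soc.} 138 (2010).

\bibitem{ppvv} B. Pellacci, A. Pistoia, G. Vaira, G. Verzini, Partially concentrating standing waves for weakly coupled Schr\"odinger systems, arXiv:2311.11648.

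\bibitem{tv} S. Terracini, G. Verzini, Multipulse phases in $k$-mixtures of Bose--Einstein condensates, \emph{Arch. Ration. Mech. Anal.} 194 (2009).

\bibitem{tw} R. Tian, Z.-Q. Wang, Multiple solitary wave solutions of nonlinear Schr\"odinger systems, \emph{Topol. Methods Nonlinear Anal.} 37 (2011).

\bibitem{ww} J. Wei, T. Weth, Radial solutions and phase separation in a system of two coupled Schr\"odinger equations, \emph{Arch. Ration. Mech. Anal.} 190 (2008).

\bibitem{wein} M.I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, \emph{SIAM J. Math. Anal.} 16 (1985).

\end{thebibliography}

\end{document}
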